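\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Bd}{\mathfrak{B}}
\newcommand{\Hw}{\mathcal{H}^1_w}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\begin{document}

\title[Wavelet coorbit spaces over arbitrary dilation groups]{Wavelet Coorbit Spaces over arbitrary Dilation Groups viewed as twisted Decomposition Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

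\begin{abstract}
Let $H\leq\mathrm{GL}(\R^d)$ be any closed group and let $\psi$ be any wavelet to which coorbit theory over $\R^d\rtimes H$ applies. We show that the dual action of $H$ is automatically proper and cocompact on an open set of full measure. The Fourier transform maps $\Co_\psi(L^{p,q}_v)$, $0<p,q\leq\infty$, isomorphically onto a decomposition space over this set in which every frequency piece carries a phase factor. The same holds for general solid function spaces.

The phases form an equivariant line bundle, which classifies the coorbit spaces up to unitary intertwiners. For weights depending only on the dilation, the phases can always be removed by a unimodular Fourier multiplier if $1<p<\infty$. An example on $\R^3$ shows that this fails for every other $p$.
\end{abstract}
\maketitle

\section{Introduction}

A closed matrix group $H\leq\mathrm{GL}(\R^d)$, the \textbf{dilation group}, determines a continuous wavelet transform. The group $G=\R^d\rtimes H$ acts on $L^2(\R^d)$ by the \textbf{quasi-regular representation} $\pi$, and one puts
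\[
(\pi(x,h)f)(y)=|\det h|^{-1/2}f(h^{-1}(y-x)),\qquad W_\psi f(x,h)=\langle f,\pi(x,h)\psi\rangle .
\]
The wavelet $\psi$ is \textbf{admissible} if $W_\psi:L^2(\R^d)\to L^2(G)$ is isometric. If the kernel $W_\psi\psi$ is also integrable against a suitable weight, the theory of Feichtinger and Gröchenig \cite{FG} provides coorbit spaces $\Co_\psi(Y)$, which measure $W_\psi f$ in a function space $Y$ on $G$. Reducible representations and quasi-Banach spaces are treated in \cite{vVV}. The decomposition spaces of Feichtinger and Gröbner \cite{FGb} are defined without any group, by cutting $\wh f$ into pieces along a covering of frequency space.

Führ and Voigtlaender \cite{FV} connected the two constructions. They assumed that the dual action $\xi\mapsto h^T\xi$ has an open orbit of full measure with compact stabilizers, and proved that
\begin{equation}\label{eq:FV}
\F:\Co(L^{p,q}_v)\to\D(\Q,L^p,\ell^q_u)
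\end{equation}
is an isomorphism for $1\leq p,q\leq\infty$ and $v=v(h)$, where $\Q$ is a covering induced by $H$. Voigtlaender \cite{Voi} extended this to quasi-Banach exponents. Führ and van Velthoven \cite{FvV} extended it to \emph{integrably admissible} groups, which by definition act properly and cocompactly on an open set $\Oo$ of full measure. They use wavelets with $\wh\psi\in C_c^\infty(\Oo)$. This restriction matters, since coorbit spaces of a reducible representation depend on the wavelet \cite[Section 2.1]{Fu}. For Triebel--Lizorkin norms over one-parameter groups, see \cite{KVV}.

All these results have a hypothesis on the dual action, and in the reducible case also one on the wavelet. Neither is needed to define the coorbit space. Our aim is to describe $\Co_\psi(Y)$ without them.

The hypothesis on the group turns out to be automatic. Currey, Führ and Taylor \cite{CFT}, building on \cite{KT}, showed that every integrably admissible group has an admissible $\psi$ with $\Delta_G^{-1/2}W_\psi\psi\in L^1(G)$. The converse was known for one-parameter groups \cite{GKT}. For a class of abelian groups, \cite{CFT} gives a weaker necessary condition and leaves open whether the gap can be closed. We prove the converse for every closed $H$ (Theorem \ref{thm:proper}).

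The hypothesis on the wavelet hides a topological phenomenon. We attach to every $\psi$ a system of local phase factors, and show that $\F$ maps $\Co_\psi(Y)$ onto the decomposition space twisted by these phases (Theorem \ref{thm:main}). Here $Y$ is any solid, translation invariant quasi-Banach function space whose control weight grows at most polynomially in $x$. This includes $L^{p,q}_v$ for all $0<p,q\leq\infty$, with weights that may depend on $x$. The phases are trivial in the situations of \cite{FV,FvV}. For $p,q\geq1$ and $v=v(h)$ they can also be omitted whenever $\psi\in L^1(\R^d)$, so that \eqref{eq:FV} then holds with no assumption on $H$.

One would like \eqref{eq:FV} to hold for every wavelet, at least after a change of phase on the Fourier side. We determine exactly how far this is true. An $H$-invariant change of phase removes the twist if and only if a certain equivariant line bundle is trivial (Theorem \ref{thm:class}). For $v=v(h)$ and $1<p<\infty$, a non-invariant change of phase always does (Theorem \ref{thm:untwist}). For all other $p$ this fails, already for scalar dilations on $\R^3$ (Theorem \ref{thm:hopf}). In that example $\Co_\psi(L^1)$, as a Banach space with translations, is not isomorphic to any Banach decomposition space.

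Several of our tools are borrowed. Studying the kernel through the representations of $G$ goes back to \cite{GKT,KT}, and the link between properness and continuous fields of rank-one projections is familiar from Green's work \cite{Gr}. The line bundle is analogous to the Bloch bundle, which governs the existence of localized Wannier functions \cite{Pa}. Induced coverings and the localization argument of Section \ref{sec:iso} are adapted from \cite{FV,FvV}.

\section{Notation and Preliminaries}

Throughout, $H\leq\mathrm{GL}(\R^d)$ is closed, with left Haar measure $\mathrm{d}h$. The group $G$ has product $(x,h)(y,k)=(x+hy,hk)$, left Haar measure $\mathrm{d}x\dd h/|\det h|$ and modular function $\Delta_G(x,h)=\Delta_H(h)/|\det h|$. We write $L_gF=F(g^{-1}\cdot)$, $R_gF=F(\cdot\,g)$, $F^\vee(g)=F(g^{-1})$ and $F^\nabla=\ol{F^\vee}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
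F,F^\vee\in L^1(G)\quad\Longrightarrow\quad\Delta_G^{-1/2}F\in L^1(G).
\end{equation}
We use $\wh f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\dd x$, and put $\check\gamma=\F^{-1}\gamma$ and $\wh\pi(g)=\F\pi(g)\F^{-1}$. Then $(W_\psi f)^\nabla=W_f\psi$ and
\begin{equation}\label{eq:WT}
W_\psi f(x,h)=|\det h|^{1/2}\F^{-1}\big(\wh f\cdot\ol{\wh\psi(h^T\cdot)}\big)(x).
\end{equation}

For a Borel function $a$ on $\R^d$ let $a_\xi(h)=a(h^T\xi)$. Then $a_{k^T\xi}=\lambda(k)^{-1}a_\xi$, where $\lambda$ is left translation on $H$. A wavelet $\psi$ is admissible if and only if $\|\wh\psi_\xi\|_{L^2(H)}=1$ for a.e.\ $\xi$ \cite{LWWW}. In that case
\begin{equation}\label{eq:repro}
W_\eta f=W_\psi f*W_\eta\psi\qquad(f,\eta\in L^2(\R^d)).
\end{equation}
We call $a$ \textbf{invariant} if $a(h^T\cdot)=a$ a.e.\ for each $h\in H$. The unitary operators commuting with $\pi$ are the Fourier multipliers $\mu(D)$ with $\mu$ invariant and $|\mu|=1$.

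A \textbf{frequency support} is an open, conull, $H^T$-invariant set $\Oo\subset\R^d$ with two properties. The action is \textbf{proper}: $\{h\mid h^TC\cap C'\neq\varnothing\}$ is compact for all compact $C,C'\subset\Oo$. It is also \textbf{cocompact}: $\Oo=H^TC$ for some compact $C\subset\Oo$. The group $H$ is \textbf{integrably admissible} if it has a frequency support.

Let $Y$ be a solid quasi-Banach function space on $G$ with an $r$-norm, $0<r\leq1$, which contains the indicator functions of compact sets. We assume that $Y$ has a \textbf{control weight}. By this we mean a measurable, locally bounded, submultiplicative $w:G\to[1,\infty)$ such that, for some $N_0$,
\begin{equation}\label{eq:control}
\|R_g\|_{Y\to Y},\ \|L_{g^{-1}}\|_{Y\to Y}\leq w(g),\qquad w(x,1)\lesssim(1+|x|)^{N_0}.
\end{equation}
The main example is $L^{p,q}_v$, with $0<p,q\leq\infty$, $r=\min\{1,p,q\}$ and
\[
\|F\|_{L^{p,q}_v}=\big\|h\mapsto|\det h|^{-1/q}\|v(\cdot,h)F(\cdot,h)\|_{L^p}\big\|_{L^q(H)}.
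\]
Here $v>0$ is measurable and $v(g_1gg_2)\leq v_0(g_1)v(g)v_0(g_2)$, where $v_0$ is a measurable, locally bounded, submultiplicative weight with $v_0(x,1)$ polynomially bounded. The translation norms are at most $v_0$ times constants and powers of $|\det h|$ and $\Delta_H(h)$. So a control weight exists, and it can be taken independent of $x$ if $v_0$ is.

Fix an open, symmetric, relatively compact unit neighborhood $\Omega\subset G$, and put
\[
MF(g)=\|F\|_{L^\infty(g\Omega)},\qquad M^\sharp F(g)=\|F\|_{L^\infty(\Omega g\Omega)},\qquad\W=\{\Phi\mid M^\sharp\Phi,\ M^\sharp\Phi^\vee\in L^r_w(G)\}.
\]
The amalgam spaces defined by these functions do not depend on $\Omega$ \cite{vVV}. We treat the two usual versions of coorbit theory together, by defining spaces $Z$ and $\A$ as follows.
\begin{enumerate}
\item In the \textbf{Banach setting}, $r=1$ and $\|F*\Phi\|_Y\leq\|F\|_Y\|\Phi^\vee\|_{L^1_w}$. By Minkowski's inequality this covers $L^{p,q}_v$ with $p,q\geq1$. We put $Z=Y$ and $\A=\{\Phi\mid\Phi,\Phi^\vee\in L^1_w\}$.
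\item In the \textbf{quasi-Banach setting}, we put $\|F\|_Z=\|MF\|_Y$ and $\A=\W$.
\end{enumerate}
The following relations are standard, cf.\ \cite{FG,vVV}.

\begin{lem}\label{lem:conv}
We have $\W\subset\A\subset L^1_w$, $\A*\A\subset\A$ and $\W*\A*\W\subset\W$. For $\Phi\in\A$, the map $F\mapsto F*\Phi$ is bounded on $Z$. For continuous $F$ we have $|F(g)|\lesssim w(g)\|MF\|_Y$.
\end{lem}

\begin{proof}
Cover $G$ by sets $g_n\Omega$ with bounded overlap. Then $\sum_n(w(g_n)M^\sharp\Phi(g_n))^r\lesssim\|M^\sharp\Phi\|^r_{L^r_w}$, so $\W\subset L^1_w$. Splitting the convolution integrals along this covering gives
\[
M(F*\Phi)\lesssim\sum_nM^\sharp\Phi^\vee(g_n)\,R_{g_n}MF,\qquad M^\sharp(\Phi*\Psi)\lesssim\sum_nM^\sharp\Phi(g_n)\,L_{g_n}M^\sharp\Psi .
\]
This settles the quasi-Banach setting. In the Banach setting, use that $L^1_w$ is an algebra and that $M^\sharp(\Phi_1*\Phi*\Phi_2)\leq M^\sharp\Phi_1*|\Phi|*M^\sharp\Phi_2$. The last claim follows from $|F(g)|1_\Omega\leq L_{g^{-1}}MF$.
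\end{proof}

An \textbf{analyzing vector} is an admissible $\psi$ with $W_\psi\psi\in\A$. It defines the Banach space $\Hw=\{\eta\in L^2\mid W_\psi\eta\in L^1_w\}$, its antidual $(\Hw)^\neg$, and the \textbf{coorbit space}
\[
\Co_\psi(Y)=\{f\in(\Hw)^\neg\mid W_\psi f\in Z\},\qquad\|f\|=\|W_\psi f\|_Z .
\]
Suppose that $\varphi\in\Hw$ is admissible, $\eta\in L^2$ and $W_\varphi\eta\in L^1_w$. Then $\eta=\int W_\varphi\eta(g)\pi(g)\varphi\dd g$ converges as a Bochner integral in $\Hw$. Hence
\begin{equation}\label{eq:pairing}
\langle f,\eta\rangle=\int_GW_\varphi f\cdot\ol{W_\varphi\eta}\dd g\qquad(f\in(\Hw)^\neg).
\end{equation}

The remaining sections proceed as follows. Section \ref{sec:proper} derives a frequency support from the wavelet. Sections \ref{sec:atlas} and \ref{sec:adapted} introduce and construct the phases. Section \ref{sec:covering} defines the twisted decomposition spaces, and Section \ref{sec:iso} proves the main result, Theorem \ref{thm:main}. Sections \ref{sec:twist} and \ref{sec:examples} decide when the twist can be removed. The key steps are the field of projections in Theorem \ref{thm:proper} and its smoothing in Theorem \ref{thm:atlas}.

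\section{Applicability of coorbit theory forces a proper and cocompact dual action}\label{sec:proper}

The function $\wh\psi$ is merely measurable. In this section we show that the line spanned by $\wh\psi_\xi$ nevertheless depends continuously on $\xi$, and we read off the properties of the dual action from this fact.

Let $\mathcal K=L^1(H,\Delta_H^{-1/2}\mathrm{d}h;C_0(\R^d))$. For $\kappa\in\mathcal K$ and $\xi\in\R^d$, define an operator on $L^2(H)$ by
\[
(I_\xi(\kappa)u)(k)=\int_H\kappa(k^T\xi,h)\,u(kh)\dd h .
\]
Since $\|u(\cdot\,h)\|_2=\Delta_H(h)^{-1/2}\|u\|_2$, we have
\begin{equation}\label{eq:norm}
\|I_\xi(\kappa)\|\leq\int_H\sup_{k\in H}|\kappa(k^T\xi,h)|\,\Delta_H(h)^{-1/2}\dd h\leq\|\kappa\|_{\mathcal K}.
\end{equation}
By Minkowski's inequality and dominated convergence, $\xi\mapsto I_\xi(\kappa)$ is strongly continuous. The definition also gives
\begin{equation}\label{eq:cov}
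I_{h^T\xi}(\kappa)=\lambda(h)^{-1}I_\xi(\kappa)\lambda(h).
\end{equation}

\begin{lem}\label{lem:field}
Let $\psi,\psi'$ be admissible with $\Delta_G^{-1/2}W_{\psi'}\psi\in L^1(G)$. Then $\kappa(\cdot,h)=|\det h|^{-1/2}\F[W_{\psi'}\psi(\cdot,h)]$ defines an element of $\mathcal K$. For almost every $\xi$, the operator $P^{\psi,\psi'}_\xi:=I_\xi(\kappa)$ equals $u\mapsto\langle u,\wh{\psi'}_\xi\rangle\wh\psi_\xi$.
\end{lem}

\begin{proof}
The formulas for Haar measure and $\Delta_G$ give $\|\kappa\|_{\mathcal K}\leq\|\Delta_G^{-1/2}W_{\psi'}\psi\|_{L^1(G)}$. By \eqref{eq:WT} and Fubini's theorem, almost every $\xi$ satisfies $\kappa(k^T\xi,h)=\wh\psi_\xi(k)\ol{\wh{\psi'}_\xi(kh)}$ for a.e.\ $(k,h)$. Insert this into the definition of $I_\xi$.
\end{proof}

\begin{thm}\label{thm:proper}
Let $\psi$ be admissible with $\Delta_G^{-1/2}W_\psi\psi\in L^1(G)$, and put $P_\xi=P_\xi^{\psi,\psi}$. Then
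\[
\Oo_\psi=\{\xi\in\R^d\mid P_\xi\neq0\}
\]
is a frequency support. On $\Oo_\psi$, the $P_\xi$ form a norm continuous family of orthogonal projections of rank one. Consequently, $H$ has such a wavelet if and only if it is integrably admissible.
\end{thm}

\begin{proof}
By Lemma \ref{lem:field}, $P_\xi$ is an orthogonal projection of rank one on a conull, hence dense, set. By strong continuity, every $P_\xi$ is an orthogonal projection and $\Oo=\Oo_\psi$ is open. It is conull, and it is invariant by \eqref{eq:cov}.

Let $\xi_n\to\xi\in\Oo$ with $P_{\xi_n}$ of rank one, and let $u$ be a unit vector in the range of $P_\xi$. Then $u_n=P_{\xi_n}u/\|P_{\xi_n}u\|\to u$, so $P_{\xi_n}=\langle\cdot,u_n\rangle u_n\to\langle\cdot,u\rangle u$ in norm. This shows first that $P_\xi$ has rank one on all of $\Oo$, and then that it is norm continuous there.

Suppose that the action on $\Oo$ is not proper. Then there are $h_n\to\infty$ in $H$ and $\xi_n\to\xi\in\Oo$ with $h_n^T\xi_n\to\xi'\in\Oo$. Choose convergent unit vectors $u_n\to u$ and $u_n'\to u'$ in the ranges of $P_{\xi_n}$ and $P_{h_n^T\xi_n}$. By \eqref{eq:cov}, $|\langle u_n,\lambda(h_n)u_n'\rangle|=1$. Thus $|\langle u,\lambda(h_n)u'\rangle|\to1$. This is impossible, because matrix coefficients of $\lambda$ vanish at infinity.

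For cocompactness, let $\kappa$ be as in Lemma \ref{lem:field}. If $\xi\notin\Oo$, the kernel $\kappa(k^T\xi,h)$ of $P_\xi=0$ vanishes for a.e.\ $(k,h)$. By continuity in $k$, $\kappa(\xi,h)=0$ for a.e.\ $h$. Applying this to a countable dense subset of $\R^d\setminus\Oo$, we get $\kappa(\cdot,h)\in C_0(\Oo)$ for a.e.\ $h$. By dominated convergence, there is a compact $C\subset\Oo$ with
\[
\int_H\sup_{\zeta\notin C}|\kappa(\zeta,h)|\,\Delta_H(h)^{-1/2}\dd h<1 .
\]
If the orbit of $\xi$ misses $C$, then $\|P_\xi\|<1$ by \eqref{eq:norm}, so $P_\xi=0$. Hence $\Oo=H^TC$.

The ``if'' part of the last assertion is due to \cite{CFT}. It also follows from Lemma \ref{lem:test} below.
\end{proof}

\section{Phase atlases and their test functions as analyzing vectors}\label{sec:atlas}

In this section we introduce the substitute for $C_c^\infty(\Oo)$ that a general wavelet requires.

\begin{defn}
A \textbf{phase atlas} on a frequency support $\Oo$ is a family $\Sigma$ of \textbf{charts} $(V,\sigma)$. The sets $V\subset\Oo$ are open and cover $\Oo$, and each $\sigma:V\to\mathbb C$ is measurable with $|\sigma|=1$. For any two charts we require a smooth function $c$ on $\{(\xi,h)\in V\times H\mid h^T\xi\in V'\}$ such that
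\begin{equation}\label{eq:atlas}
\sigma(\xi)\,\ol{\sigma'(h^T\xi)}=c(\xi,h)\qquad\text{for each $h$ and a.e.\ $\xi$}.
\end{equation}
The space $\D_\Sigma$ consists of all $\gamma\in L^2$ with compact support in $\Oo$ such that $\ol\sigma\gamma\in C^\infty(V)$ for every chart. A set $\Bd\subset\D_\Sigma$ is \textbf{bounded} if its elements are supported in one compact subset of $\Oo$ and each $\ol\sigma\Bd$ is bounded in $C^\infty(V)$. We write $\D'_\Sigma$ for the antilinear functionals on $\D_\Sigma$ that are bounded on bounded sets.
\end{defn}

The functions $\chi\sigma$ with $\chi\in C_c^\infty(V)$ span $\D_\Sigma$, and $L^2\subset\D'_\Sigma$. The \textbf{trivial atlas} $\{(\Oo,1)\}$ gives $C_c^\infty(\Oo)$ and, after conjugating test functions, $\D'(\Oo)$.

For $\gamma,\gamma'\in\D_\Sigma$, the product $\gamma\ol{\gamma'}$ lies in $C_c^\infty(\Oo)$. For $T\in\D'_\Sigma$, the product $\ol\gamma T:\chi\mapsto\langle T,\ol\chi\gamma\rangle$ is an ordinary compactly supported distribution. We put
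\[
\V_\gamma T(x,h)=\langle T,\wh\pi(x,h)\gamma\rangle=|\det h|^{1/2}\F^{-1}\big(\ol{\gamma(h^T\cdot)}\,T\big)(x),
\]
so that $\V_\gamma\wh f=W_{\check\gamma}f$ for $f\in L^2$. For compact $C\subset H$, let $E_{C,N}(x,h)=1_C(h)(1+|x|)^{-N}$. Both $E_{C,N}^\vee$ and $M^\sharp E_{C,N}$ are dominated by multiples of $E_{C',N}$ for a larger $C'$. Hence $E_{C,N}\in\W$ for $N>N_0+d/r$.

\begin{lem}\label{lem:test}
Let $\Sigma$ be a phase atlas and let $\Bd\subset\D_\Sigma$ be bounded.
\begin{enumerate}
\item[(a)] For compact $C\subset G$, the set $\wh\pi(C)\Bd$ is bounded in $\D_\Sigma$.
\item[(b)] There is a compact $C\subset H$ with $|\V_{\gamma'}\gamma|\lesssim_NE_{C,N}$ for all $\gamma,\gamma'\in\Bd$ and all $N$.
\item[(c)] There is an admissible $\varphi$ with $\wh\varphi\in\D_\Sigma$. It is an analyzing vector for every $Y$, and $\Oo_\varphi=\Oo$.
\item[(d)] For $T\in\D'_\Sigma$ and $\gamma\in\D_\Sigma$, the function $\V_\gamma T$ is continuous, and $\langle T,\gamma\rangle=\int_G\V_{\wh\varphi}T\cdot\ol{\V_{\wh\varphi}\gamma}\dd g$.
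\end{enumerate}
\end{lem}

\begin{proof}
For $\gamma=\chi\sigma'$, the function $\ol{\sigma(\xi)}\gamma(h^T\xi)=\chi(h^T\xi)\ol{c(\xi,h)}$ is jointly smooth. With a finite partition of unity, this gives (a) and the continuity in (d).

By properness, $\gamma\cdot\ol{\gamma'(h^T\cdot)}$ vanishes for $h$ outside a compact set. By (a), these products form a bounded subset of $C_c^\infty(\Oo)$. This proves (b).

For (c), choose finitely many $\gamma_k\in\D_\Sigma$ such that the open sets $\{|\gamma_k|>0\}$ together meet every orbit. The group $H$ is not compact, since $\Oo$ is not. By properness, we can therefore replace the $\gamma_k$ by dilates with disjoint supports. Let $\gamma$ be their sum. Then $b(\xi)=\int_H|\gamma(h^T\xi)|^2\dd h$ is smooth, invariant and positive on $\Oo$, and $\wh\varphi=b^{-1/2}\gamma$ defines an admissible vector. By (b), $W_\varphi\varphi\in\W$. The associated $\kappa$ lies in $C_c^\infty(\Oo\times H)$ and satisfies $\kappa(\cdot,1)=|\wh\varphi|^2$, so $\Oo_\varphi=\Oo$.

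In each chart, $T$ is a distribution, so it has finite order on compact sets. Thus $\V_{\wh\varphi}T$ grows polynomially in $x$, locally uniformly in $h$, and the integral in (d) converges by (b). By Parseval's formula, the integral over $x$ equals $|\det h|\,\langle T,|\wh\varphi(h^T\cdot)|^2\gamma\rangle$. It remains to integrate over a compact subset of $H$ and use $\int_H|\wh\varphi(h^T\xi)|^2\dd h=1$.
\end{proof}

\section{Construction of a phase atlas adapted to a given wavelet}\label{sec:adapted}

We call $\Sigma$ \textbf{adapted} to an analyzing vector $\psi$ if $W_\psi\check\gamma\in\A$ for all $\gamma\in\D_\Sigma$. In this section we show that such an atlas always exists.

We will have to normalize a function of limited regularity, and this needs two lemmas. Let $B$ consist of all $\wh f$ with $f$ continuous and $w(\cdot,1)\sup_{|y|\leq1}|f(\cdot+y)|\in L^r(\R^d)$. The argument of Lemma \ref{lem:conv}, applied on $\R^d$, shows that $B$ is a complete $r$-normed algebra. We scale its norm so that it is submultiplicative and dominates $\|\cdot\|_\infty$. Truncating $f$ shows that the smooth elements are dense. By \eqref{eq:control}, there is an $m$ with $\|a\|_B\lesssim\|a\|_{C^m}$ for $a$ supported in any fixed compact set. We write $a\in B_{\rm loc}$ if $\chi a\in B$ for all $\chi\in C_c^\infty(\Oo)$.

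The first lemma is of Wiener--Lévy type. Its proof follows Newman \cite{Ne}.

\begin{lem}\label{lem:WL}
If $a\in B_{\rm loc}$ is positive on $\Oo$, then $a^{-1/2}\in B_{\rm loc}$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\Oo)$, and choose $\delta>0$ with $a\geq3\delta$ on $\operatorname{supp}\chi$. On this set we can write $a=a_0+e$, with $a_0$ smooth and $\|e\|_B\leq\delta$. Then $\operatorname{Re}a_0\geq2\delta$ there, and
\[
\chi a^{-1/2}=\sum_{n\geq0}\binom{-1/2}{n}\,\chi a_0^{-1/2-n}\,e^n .
\]
Since $\|\chi a_0^{-1/2-n}\|_{C^m}\lesssim(1+n)^m(2\delta)^{-n}$, the series converges in $B$.
\end{proof}

For a function $\tau$ on $\Oo\times H$, put $\Phi_\tau(x,h)=|\det h|^{1/2}\F^{-1}[\tau(\cdot,h)](x)$.

\begin{lem}\label{lem:mult}
If $a\in B_{\rm loc}$ is real and invariant, and $\tau\in C_c^\infty(\Oo\times H)$, then $\Phi_{a\tau}\in\W$.
\end{lem}

\begin{proof}
Let $(y,k),(y',k')\in\Omega$. The substitution $\zeta=k^T\xi$ and the invariance of $a$ give $\Phi_{a\tau}((y,k)(x,h)(y',k'))=\Phi_{a\tau'}(x,h)$, where
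\[
\tau'(\zeta,h)=|\det k^{-1}k'|^{1/2}e^{2\pi i\langle k^{-1}y+hy',\zeta\rangle}\,\tau(k^{-T}\zeta,khk').
\]
These $\tau'$ form a bounded subset of $C_c^\infty(\Oo\times H)$. Choose $\chi\in C_c^\infty(\Oo)$ with $\chi\tau'=\tau'$ for all of them. Then, for some compact $C\subset H$ and every $N$,
\[
M^\sharp\Phi_{a\tau}(x,h)\lesssim_N1_C(h)\,\big(|\F^{-1}(\chi a)|*(1+|\cdot|)^{-N}\big)(x).
\]
For large $N$ the right-hand side is in $L^r_w(G)$, since $B$ is an algebra. The same bound applies to $\Phi_{a\tau}^\nabla=\Phi_{a\tau^*}$, where $\tau^*(\xi,h)=\ol{\tau(h^T\xi,h^{-1})}$.
\end{proof}

\begin{thm}\label{thm:atlas}
Let $\psi$ be admissible with $\Delta_G^{-1/2}W_\psi\psi\in L^1(G)$. There is a phase atlas $\Sigma$ on $\Oo=\Oo_\psi$ that is adapted to $\psi$ for every choice of $Y$, $w$ and setting in which $\psi$ is an analyzing vector.
\end{thm}

\begin{proof}
\emph{Step 1: smoothing the projections.} The proof of Theorem \ref{thm:proper} showed that $\kappa$ takes values in $C_0(\Oo)$. So there is $\tau_0\in C_c^\infty(\Oo\times H)$ with $\|\kappa-\tau_0\|_{\mathcal K}\leq1/8$. Put $A_\xi=I_\xi(\tau_0)$. Its integral kernel $(k,l)\mapsto\tau_0(k^T\xi,k^{-1}l)$ is smooth. By properness, this kernel has compact support, locally uniformly in $\xi\in\Oo$. Thus $\xi\mapsto A_\xi$ is smooth on $\Oo$ in operator norm.

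On the circle $|z-1|=1/2$ we have $\|(z-P_\xi)^{-1}\|\leq2$, and $\|A_\xi-P_\xi\|\leq1/8$. By a Neumann series, the Riesz projection
\[
\widetilde P_\xi=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-A_\xi)^{-1}\dd z
\]
satisfies $\|\widetilde P_\xi-P_\xi\|\leq1/3$, so it has rank one. It is smooth in $\xi$ and obeys \eqref{eq:cov}.

Cover $\Oo$ by open sets $V$ with smooth unit vector fields $u_\xi\in\operatorname{ran}\widetilde P_\xi$. Then $A_\xi u_\xi=t(\xi)u_\xi$ with $t$ smooth and nonzero. The formula
\[
u_\xi(k)=t(\xi)^{-1}\int_H\tau_0(k^T\xi,k^{-1}l)\,u_\xi(l)\dd l
\]
shows that $(\xi,k)\mapsto\chi(\xi)u_\xi(k)$ lies in $C_c^\infty(\Oo\times H)$ for every $\chi\in C_c^\infty(V)$. The function $a(\xi)=\|P_\xi u_\xi\|^2$ does not depend on the choice of $u$. It is continuous and invariant, and $a\geq4/9$.

\emph{Step 2: the atlas.} Fix a Borel representative of $\wh\psi$. The set $\Oo'$ of all $\xi\in\Oo$ with $\wh\psi_\xi\in L^2(H)$ and $P_\xi=\langle\cdot,\wh\psi_\xi\rangle\wh\psi_\xi$ is conull and $H^T$-invariant. On $V\cap\Oo'$ define the unimodular function
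\begin{equation}\label{eq:sigma}
\sigma(\xi)=a(\xi)^{-1/2}\langle\wh\psi_\xi,u_\xi\rangle .
\end{equation}
Let $(V',u')$ be a second field and let $h^T\xi\in V'$. By \eqref{eq:cov}, $\lambda(h)u'_{h^T\xi}=c(\xi,h)u_\xi$, where
\[
c(\xi,h)=\int_Hu'_{h^T\xi}(h^{-1}k)\,\ol{u_\xi(k)}\dd k
\]
is smooth. Since $\wh\psi_{h^T\xi}=\lambda(h)^{-1}\wh\psi_\xi$, we get $\sigma'(h^T\xi)=\ol{c(\xi,h)}\sigma(\xi)$ for $\xi\in V\cap\Oo'$. So the pairs $(V,\sigma)$ form a phase atlas $\Sigma$. Its construction did not involve $Y$ or $w$.

\emph{Step 3: adaptedness.} Assume that $K=W_\psi\psi\in\A$. For $\Phi\in L^1(G)$, write $\pi(\Phi)\psi=\int\Phi(g)\pi(g)\psi\dd g$. If $\eta=\pi(\Phi_\tau)\psi$, then
\begin{equation}\label{eq:smear}
\wh\eta(\xi)=\int_H\tau(\xi,h)\wh\psi(h^T\xi)\dd h,\qquad W_\psi\eta=\Phi_\tau*K,\qquad W_\eta\eta=\Phi_\tau*K*\Phi_\tau^\nabla .
\end{equation}
Take $\chi\in C_c^\infty(V)$ and $\tau(\xi,h)=\chi(\xi)\ol{u_\xi(h)}$. Then $\wh\eta=\chi a^{1/2}\sigma$, and $W_\eta\eta\in\W$ by Lemmas \ref{lem:conv} and \ref{lem:mult}.

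If $\Omega$ is large enough, then $\sup_{|y|\leq1}|W_\eta\eta(x+y,1)|\leq MW_\eta\eta(x,h)$ for all $h$ near $1$. Hence the Fourier transform of $W_\eta\eta(\cdot,1)$ lies in $B$. By \eqref{eq:WT}, this transform is $|\wh\eta|^2=|\chi|^2a$. A partition of unity now gives $a\in B_{\rm loc}$.

Lemmas \ref{lem:WL} and \ref{lem:mult} show that $\Phi=\Phi_{a^{-1/2}\tau}\in\W$. By \eqref{eq:smear},
\begin{equation}\label{eq:gen}
\F^{-1}(\chi\sigma)=\pi(\Phi)\psi,\qquad W_\psi\F^{-1}(\chi\sigma)=\Phi*K\in\A .
\end{equation}
Since the functions $\chi\sigma$ span $\D_\Sigma$, the atlas is adapted.
\end{proof}

\begin{cor}\label{cor:trivial}
Let $\psi$ be an analyzing vector. The trivial atlas on $\Oo_\psi$ is adapted to $\psi$ in each of the following cases:
\begin{enumerate}
\item[(a)] $H$ has a conull dual orbit, which then equals $\Oo_\psi$;
\item[(b)] $\wh\psi$ is smooth on $\Oo_\psi$;
\item[(c)] $\psi\in L^1(\R^d)$, we are in the Banach setting, and $w$ does not depend on $x$.
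\end{enumerate}
\end{cor}

\begin{proof}
In case (a), the orbit is dense in $\Oo_\psi$, and it is closed in $\Oo_\psi$ by properness. So it equals both $\Oo_\psi$ and $\Oo'$. By Step 2, $h\mapsto\sigma'(h^T\xi)$ is smooth. The orbit map is a submersion, so $\sigma'$ is smooth. In case (b), the function $\langle\wh\psi_\xi,u_\xi\rangle$ in \eqref{eq:sigma} is smooth and nowhere zero, so again $\sigma$ is smooth. In both cases $\D_\Sigma=C_c^\infty(\Oo_\psi)$.

In case (c), let $\chi\in C_c^\infty(V)$, and take a real $\chi'\in C_c^\infty(V)$ with $\chi'\chi=\chi$. The function $\Phi$ in \eqref{eq:gen} vanishes for $h$ outside a compact set, so $\F^{-1}(\chi'\sigma)\in L^1(\R^d)$. Hence $b=\F^{-1}(\chi'\ol\sigma)\in L^1(\R^d)$. From $\chi=\chi'\ol\sigma\cdot\chi\sigma$ we get
\[
W_\psi\check\chi=\int_{\R^d}b(x)\,L_{(x,1)}W_\psi\F^{-1}(\chi\sigma)\dd x .
\]
This lies in $\A$, because $L_{(x,1)}$ and $R_{(x,1)}$ are isometries of $L^1_w$.
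\end{proof}

\section{Induced coverings and definition of the twisted decomposition space}\label{sec:covering}

In this section we add phases to the induced coverings of \cite{FV,FvV}. Fix a phase atlas $\Sigma$ on $\Oo$.

Let $(h_i)_{i\in I}$ be \textbf{well-spread} in $H$. This means that $H=\bigcup h_iU$ for a compact unit neighborhood $U$, and that the sets $h_iU_0$ are disjoint for some unit neighborhood $U_0$. By cocompactness, $\Oo=\bigcup h_i^{-T}C$ for a compact $C\subset\Oo$. Cover $C$ by open sets $V_1,\dots,V_n$, where $V_k$ is relatively compact in the domain of a chart $\sigma_k$. Choose $0\leq\chi_k\in C_c^\infty(V_k)$ with $\sum\chi_k>0$ on $C$. Choose also smooth $\widetilde\chi_k\geq0$, compactly supported in the chart domain and equal to $1$ near $\ol{V_k}$. For $j=(i,k)\in J=I\times\{1,\dots,n\}$, put $h_j=h_i$ and
\[
Q_j=h_j^{-T}V_k,\qquad\theta_j=\frac{\chi_k(h_i^T\cdot)}{\sum_{i',k'}\chi_{k'}(h_{i'}^T\cdot)},\qquad s_j=(\widetilde\chi_k\sigma_k)(h_j^T\cdot)\in\D_\Sigma .
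\]
We call $\Q=(Q_j)_{j\in J}$ an \textbf{induced covering}. Note that $|s_j|=1$ near $\ol{Q_j}$.

For compact $C'\subset\Oo$ and $h\in H$, let $J_h$ be the set of $j$ for which $\operatorname{supp}s_j$ meets $h^{-T}C'$. By properness, there is a compact $C_0\subset H$, independent of $h$, with
\begin{equation}\label{eq:near}
h^{-1}h_j\in C_0\qquad(j\in J_h).
\end{equation}
Hence $\sup_h|J_h|<\infty$, and each $\operatorname{supp}s_j$ meets boundedly many others. The denominator of $\theta_j$ is bounded below on $\Oo$. So \eqref{eq:near} also shows that the functions $\theta_j(h_j^{-T}\cdot)$ form a bounded subset of $C_c^\infty(\Oo)$.

\begin{defn}
For $T\in\D'_\Sigma$, define the \textbf{pieces} $T_j=\F^{-1}(\theta_j\ol{s_j}T)$ and the function
\[
ST(x,h)=\sum_{j\in J}1_{h_jU}(h)\,|\det h_j|^{1/2}\,|T_j(x)| .
\]
The \textbf{twisted decomposition space} $\D_\Sigma(\Q,Y)$ consists of all $T\in\D'_\Sigma$ for which $\|ST\|_Z$ is finite. The space $\D_\Sigma(\Q,L^p,\ell^q_u)$ is defined in the same way by the quasi-norm
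\[
\big\|\big(\|u_jT_j\|_{L^p}\big)_{j\in J}\big\|_{\ell^q},\qquad u_j(x)=|\det h_j|^{\frac12-\frac1q}\,v(x,h_j).
\]
\end{defn}

For the trivial atlas we drop the index $\Sigma$. One may then take $n=1$, and for $v=v(h)$ the last space is the one in \eqref{eq:FV}.

\begin{lem}\label{lem:Lpq}
We have $\D_\Sigma(\Q,L^{p,q}_v)=\D_\Sigma(\Q,L^p,\ell^q_u)$, with equivalent quasi-norms.
\end{lem}

\begin{proof}
The sets $h_jU$ have equal measure and bounded overlap. On $h_jU$ we have $|\det h|\asymp|\det h_j|$ and $v(x,h)\asymp v(x,h_j)$. Hence $\|ST\|_{L^{p,q}_v}\asymp\|(\|u_jT_j\|_p)_j\|_{\ell^q}$.

In the quasi-Banach setting we must also bound $MST$. It is dominated by the expression defining $ST$, with $U$ enlarged and $|T_j(x)|$ replaced by $T_j^*(x)=\sup_{|y|\leq R}|T_j(x+h_jy)|$ for some $R$.

Let $s=\min\{1,p\}$. Nikolskii's inequality \cite[Section 1.3.2]{Tr} states that $\|f\|_\infty\lesssim\|f\|_s$ for Schwartz functions with spectrum in a fixed compact set. Apply it to $T_j(x+h_j\cdot)\,\eta$, where $\wh\eta\in C_c^\infty$ and $|\eta|\geq1$ on the ball of radius $R$. This gives, uniformly in $j$,
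\[
T_j^*(x)^s\lesssim_N\int_{\R^d}|T_j(x+h_jy)|^s(1+|y|)^{-N}\dd y .
\]
Moreover $v(x,h_j)\lesssim v_0(-y,1)\,v(x+h_jy,h_j)$. Minkowski's inequality in $L^{p/s}$ now yields $\|u_jT_j^*\|_p\lesssim\|u_jT_j\|_p$.
\end{proof}

\section{The Fourier transform as an isomorphism between coorbit spaces and decomposition spaces}\label{sec:iso}

In this section we first compare the two quasi-norms for a wavelet $\varphi$ as in Lemma \ref{lem:test}(c). Adaptedness then lets us pass from $\varphi$ to $\psi$.

\begin{lem}\label{lem:norms}
For all $T\in\D'_\Sigma$ we have $\|ST\|_Z\asymp\|\V_{\wh\varphi}T\|_Z\asymp\|M\V_{\wh\varphi}T\|_Y$. In particular, $\D_\Sigma(\Q,Y)$ does not depend on the choices made in Section \ref{sec:covering}.
\end{lem}

\begin{proof}
For bounded $\Bd\subset\D_\Sigma$, put $T_\Bd=\sup_{\gamma\in\Bd}|\V_\gamma T|$, a lower semicontinuous function. We claim that
\begin{equation}\label{eq:grand}
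\|T_\Bd\|_Z\lesssim\|\V_{\wh\varphi}T\|_Z\qquad\text{and}\qquad\|T_\Bd\|_Z\lesssim\|ST\|_Z .
\end{equation}
Lemma \ref{lem:test}(d), applied to $\wh\pi(g)\gamma$, gives $\V_\gamma T=\V_{\wh\varphi}T*\V_\gamma\wh\varphi$. Hence $T_\Bd\lesssim|\V_{\wh\varphi}T|*E_{C,N}$, and the first estimate follows from Lemma \ref{lem:conv}.

For the second, let $C'$ contain the supports of all $\gamma\in\Bd$, and form $J_h$ accordingly. Since $\sum_j\theta_j|s_j|^2=1$ on $\Oo$,
\[
\ol{\gamma(h^T\cdot)}\,T=\sum_{j\in J_h}m_j(h^T\cdot)\,\theta_j\ol{s_j}T,\qquad m_j=s_j(h^{-T}\cdot)\,\ol\gamma .
\]
By \eqref{eq:near} and Lemma \ref{lem:test}(a), the $m_j$ lie in a bounded subset of $C_c^\infty(\Oo)$ that does not depend on $h$ or $\gamma$. Therefore
\[
T_\Bd(x,h)\lesssim\sum_{j\in J_h}|\det h_j|^{1/2}\int_{\R^d}\frac{|T_j(x+hy)|}{(1+|y|)^N}\dd y\lesssim\int_{C_0U}\int_{\R^d}\frac{ST(x+hy,hk)}{(1+|y|)^N}\dd y\,\frac{\mathrm{d}k}{|\det k|}.
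\]
The last step uses $h^{-1}h_jU\subset C_0U$. The right-hand side is $(ST*E^\vee_{C_0U,N})(x,h)$, so \eqref{eq:grand} is proved.

Conversely, $M\V_{\wh\varphi}T\leq T_\Bd$ for $\Bd=\wh\pi(\Omega)\wh\varphi$. Next, the functions $\gamma_j=(\theta_js_j)(h_j^{-T}\cdot)$ form a bounded set, and
\[
|\det h_j|^{1/2}T_j(x)=\V_{\gamma_j}T(x,h_j)=\V_{\wh\pi(0,h^{-1}h_j)\gamma_j}T(x,h).
\]
Since the sets $h_jU$ have bounded overlap, $ST\lesssim T_\Bd$ for $\Bd=\{\wh\pi(0,k^{-1})\gamma_j\mid k\in U,\ j\in J\}$. Now combine these two bounds with \eqref{eq:grand} and $\|F\|_Y\leq\|F\|_Z\leq\|MF\|_Y$.
\end{proof}

If $\Sigma$ is adapted to $\psi$, then $\F^{-1}\D_\Sigma\subset\Hw$. We can thus define the \textbf{Fourier transform} of $f\in(\Hw)^\neg$ by $\langle\F f,\gamma\rangle=\langle f,\check\gamma\rangle$ for $\gamma\in\D_\Sigma$. On $L^2$ this is the usual Fourier transform.

\begin{thm}\label{thm:main}
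Let $H\leq\mathrm{GL}(\R^d)$ be any closed subgroup, and let $\psi$ be any analyzing vector for $Y$. Then $\Oo_\psi$ is a frequency support, and it carries a phase atlas adapted to $\psi$ that does not depend on $Y$. For every adapted atlas $\Sigma$ and every induced covering $\Q$,
\[
\F:\Co_\psi(Y)\to\D_\Sigma(\Q,Y)
\]
is an isomorphism. In particular, for $0<p,q\leq\infty$, so is
\[
\F:\Co_\psi(L^{p,q}_v)\to\D_\Sigma(\Q,L^p,\ell^q_u).
\]
In the cases listed in Corollary \ref{cor:trivial}, $\Sigma$ can be taken to be trivial.
\end{thm}

\begin{proof}
The first assertion follows from \eqref{eq:CS} and Theorems \ref{thm:proper} and \ref{thm:atlas}. Let $\Sigma$ be adapted, and choose $\varphi$ by Lemma \ref{lem:test}(c). Then $W_\psi\varphi$ and $W_\varphi\psi=(W_\psi\varphi)^\nabla$ lie in $\A$. By \eqref{eq:repro},
\begin{equation}\label{eq:H1}
\|W_\varphi\eta\|_{L^1_w}\asymp\|W_\psi\eta\|_{L^1_w}\qquad(\eta\in L^2).
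\end{equation}
By Lemma \ref{lem:test}(b), $\F^{-1}$ therefore maps bounded subsets of $\D_\Sigma$ to bounded subsets of $\Hw$. So $\F f\in\D'_\Sigma$ for all $f\in(\Hw)^\neg$.

Let $f\in\Co_\psi(Y)$. Formula \eqref{eq:pairing}, used with the wavelet $\psi$ and $\eta=\pi(g)\varphi$, gives
\[
\V_{\wh\varphi}\F f=W_\varphi f=W_\psi f*W_\varphi\psi .
\]
By Lemmas \ref{lem:conv} and \ref{lem:norms}, $\F$ is bounded. If $\F f=0$, then $W_\varphi f=0$, and $f=0$ by \eqref{eq:pairing} and \eqref{eq:H1}.

Now let $T\in\D_\Sigma(\Q,Y)$ and $F=\V_{\wh\varphi}T$. Lemmas \ref{lem:norms} and \ref{lem:conv} give $F\in Z$ and $|F|\lesssim w$. By \eqref{eq:H1},
\[
\langle f,\eta\rangle=\int_GF\cdot\ol{W_\varphi\eta}\dd g
\]
defines an element $f\in(\Hw)^\neg$. Lemma \ref{lem:test}(d) shows that $\F f=T$. Finally $W_\psi f=F*W_\psi\varphi$, so $\|W_\psi f\|_Z\lesssim\|ST\|_Z$. The statement about $L^{p,q}_v$ follows from Lemma \ref{lem:Lpq}.
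\end{proof}

\section{Classification and removal of the twist}\label{sec:twist}

In this section we show that the twist records exactly how the coorbit spaces depend on the wavelet, and that it can be removed for $1<p<\infty$.

The functions $c$ in \eqref{eq:atlas} satisfy the cocycle identities almost everywhere, hence everywhere. So the $c(\cdot,1)$ are the transition functions of a smooth Hermitian line bundle $L_\Sigma$ over $\Oo$, with local frames $\sigma$, and the $c(\cdot,h)$ lift the dual action to it. The space $\D_\Sigma$ consists of its smooth, compactly supported sections. A continuous, unitary, equivariant isomorphism $L_\Sigma\to L_{\Sigma'}$ is the same as an invariant unimodular function $\mu$ for which all $\mu\sigma\ol{\sigma'}$ have continuous versions.

An admissible $\psi$ with $W_\psi\psi\in L^1(G)$ is an analyzing vector for $Y=L^1$ in the Banach setting, with $w=\max\{1,\Delta_G^{-1}\}$. In this case $\Co_\psi(L^1)=\{f\in L^2\mid W_\psi f\in L^1\}$.

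\begin{thm}\label{thm:class}
Let $\psi,\psi'$ be admissible with $W_\psi\psi,W_{\psi'}\psi'\in L^1(G)$, and let $\Sigma,\Sigma'$ be adapted atlases on $\Oo_\psi,\Oo_{\psi'}$. The following are equivalent:
\begin{enumerate}
\item[(a)] A unitary operator commuting with $\pi$ maps $\Co_\psi(L^1)$ onto $\Co_{\psi'}(L^1)$.
\item[(b)] $\Oo_\psi=\Oo_{\psi'}$, and $L_\Sigma$ and $L_{\Sigma'}$ are equivariantly isomorphic.
\end{enumerate}
In this case a single invariant unimodular function multiplies $\D_\Sigma(\Q,Y)$ onto $\D_{\Sigma'}(\Q',Y)$ for all $Y$.

A smooth equivariant Hermitian line bundle over a frequency support arises from some $\psi$ if and only if, for almost every $\xi$, the stabilizer of $\xi$ acts trivially on the fibre.
\end{thm}

\begin{proof}
Assume (a), with operator $\mu(D)$. The vector $\psi_1=\mu(D)\psi$ has the same kernel as $\psi$, and both $W_{\psi'}\psi_1$ and $W_{\psi_1}\psi'$ are integrable. By \eqref{eq:CS} and Lemma \ref{lem:field},
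\[
P^{\psi,\psi}_\xi=P_\xi^{\psi_1,\psi'}P_\xi^{\psi',\psi'}P_\xi^{\psi',\psi_1}
\]
for almost all $\xi$, and hence for all $\xi$ by strong continuity. So $\Oo_\psi\subset\Oo_{\psi'}$, and equality follows by symmetry. By Theorem \ref{thm:main}, every $\mu\chi\sigma$ lies in $\D_{\Sigma'}(\Q',L^1)$, so its pieces are integrable. Hence $\mu\sigma\ol{\sigma'}$ is continuous, which gives (b).

Assume (b), and let $\mu$ represent the isomorphism. With $\varphi$ from Lemma \ref{lem:test}(c), write $|\wh\varphi|^2\mu$ as a finite sum $\sum b_k\ol{\sigma_k}\sigma_k'$, where each $b_k$ is continuous and compactly supported in both chart domains. Replace the $b_k$ by smooth uniform approximations supported in fixed compact sets, and call the resulting sum $\nu$. Put
\[
\mu_1(\xi)=\int_H\nu(h^T\xi)\dd h .
\]
The same average of $|\wh\varphi|^2\mu$ is $\mu$. By properness, $\sup_\xi\int_H1_C(h^T\xi)\dd h<\infty$ for compact $C\subset\Oo_\psi$. So we can arrange $\|\mu_1-\mu\|_\infty\leq1/2$. The function $\mu_1$ is invariant, and $\mu_1\sigma\ol{\sigma'}$ is smooth by \eqref{eq:atlas}. Multiplication by $\mu_1/|\mu_1|$ thus maps $\D_\Sigma$ onto $\D_{\Sigma'}$ and commutes with $\wh\pi$. By Lemma \ref{lem:norms}, it identifies all the decomposition spaces. Now (a) follows from Theorem \ref{thm:main}.

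For the last assertion, take $\sigma'=\sigma$ in \eqref{eq:atlas}. For a.e.\ $\xi$, the identity holds for a.e.\ $h$. If $k^T\xi=\xi$, continuity then gives $c(\xi,kh)=c(\xi,h)$, and so $c(\xi,k)=1$.

Conversely, let $L$ be a bundle with this property. A proper action has a Borel cross-section. Transporting a Borel unit section over it along the orbits gives a measurable invariant unit section $e$ of $L$, defined almost everywhere. The functions $\sigma=\langle s,e\rangle$, for smooth local unit frames $s$, form a phase atlas with $L_\Sigma\cong L$. By Lemma \ref{lem:test}, it is adapted to the corresponding $\varphi$.
\end{proof}

For $1<p<\infty$, sharp frequency cutoffs are bounded. They allow a change of phase that is neither continuous nor invariant.

\begin{thm}\label{thm:untwist}
For every phase atlas $\Sigma$ there is a measurable $\mu$ with $|\mu|=1$ and the following property. For all $1<p<\infty$, $0<q\leq\infty$ and $v=v(h)$, there is an isomorphism
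\[
\D_\Sigma(\Q,L^p,\ell^q_u)\to\D(\Q,L^p,\ell^q_u)
\]
which acts on $L^2$-functions as multiplication by $\mu$. Thus every space $\Co_\psi(L^{p,q}_v)$ in this range is an ordinary decomposition space up to a unimodular Fourier multiplier.
\end{thm}

\begin{proof}
By Lemma \ref{lem:norms} we may take the $V_k$ to be cubes, so that the $Q_j$ are parallelepipeds. Enumerate $J$, and put $R_j=Q_j\setminus\bigcup_{l<j}Q_l$ and $\mu=\sum_j1_{R_j}\ol{s_j}$. Each $R_j$ is a Boolean combination of boundedly many half-spaces. By the theorem of M.~Riesz, the Fourier multipliers $\Pi_j$ with symbols $1_{R_j}$ are uniformly bounded on $L^p$.

Let $X$ be the space of all $(f_j)\in\ell^q_u(J;L^p)$ with $\Pi_jf_j=f_j$. Define $\mathsf A:\D_\Sigma(\Q,L^p,\ell^q_u)\to X$ and a map $\mathsf S$ in the opposite direction by
\[
(\mathsf AT)_j=\Pi_j\F^{-1}(\ol{s_j}T),\qquad\langle\mathsf S(f_j),\gamma\rangle=\sum_j\langle\wh{f_j},\ol{s_j}\gamma\rangle .
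\]
Then
\[
(\mathsf AT)_j=\Pi_j\sum_l\F^{-1}(\ol{s_j}s_l)*T_l,\qquad(\mathsf S(f_j))_l=\sum_j\F^{-1}(\theta_l\ol{s_l}s_j)*f_j .
\]
By \eqref{eq:near}, each sum has boundedly many nonzero terms. For these terms $u_j\asymp u_l$, and the kernels are uniformly bounded in $L^1$. So both maps are bounded.

Fourier multipliers commute, the $R_j$ partition $\Oo$, and $|s_j|=1$ on $R_j$. This gives $\mathsf A\mathsf S=\mathrm{id}$. It also gives $(\mathsf S\mathsf AT)_l=\sum_j\Pi_jT_l=T_l$, so $\mathsf S\mathsf A=\mathrm{id}$. The space $X$ is the same for the trivial atlas. Composing $\mathsf A$ with the map $\mathsf S$ of the trivial atlas proves the claim.
\end{proof}

\section{Sample applications: two dilation groups in dimension three}\label{sec:examples}

In this section we show that the range of $p$ in Theorem \ref{thm:untwist} is sharp, and that $\Oo_\psi$ really depends on $\psi$.

Our first example is $H=\R^+\cdot\mathrm{id}$ on $\R^d$. A frequency support omits $0$ and meets the unit sphere in a compact dense set, so it equals $\Oo=\R^d\setminus\{0\}$. Equivariant line bundles over $\Oo$ are line bundles over $S^{d-1}$, and these are classified by $H^2(S^{d-1};\mathbb Z)$. For $d\neq3$, Theorem \ref{thm:class} thus says that every wavelet gives the homogeneous Besov spaces up to a unitary intertwiner. This applies to the example in \cite[Section 2.1]{Fu}. For $d=3$, there is one class for each integer.

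To write down a nontrivial class, put $V_\pm=\R^3\setminus\{(0,0,t)\mid\pm t\leq0\}$ and
\[
\sigma_+=1,\qquad\sigma_-(\xi)=\frac{\xi_1+i\xi_2}{|\xi_1+i\xi_2|}.
\]
These two charts form a phase atlas $\Sigma$. Choose $b_+,b_-\in C_c^\infty(0,\infty)$ orthonormal in $L^2(\mathrm{d}t/t)$, and set
\[
\wh\psi(\xi)=b_+(|\xi|)\sqrt{\frac{|\xi|+\xi_3}{2|\xi|}}+b_-(|\xi|)\,\sigma_-(\xi)\sqrt{\frac{|\xi|-\xi_3}{2|\xi|}} .
\]
Then $\psi$ is admissible. The identity $\sigma_-\sqrt{|\xi|-\xi_3}\sqrt{|\xi|+\xi_3}=\xi_1+i\xi_2$ shows that $\wh\psi\in\D_\Sigma$. So $\psi$ is an analyzing vector for every $Y$, and $\Sigma$ is adapted to it.

\begin{thm}\label{thm:hopf}
This wavelet has the following properties.
\begin{enumerate}
\item[(a)] Let $p\in(0,1]\cup\{\infty\}$, $0<q\leq\infty$ and $v=v(h)$. There is no measurable $\mu$ with $|\mu|=1$ such that $\|\mu\wh f\|_{\D(\Q,L^p,\ell^q_u)}\lesssim\|f\|_{\Co_\psi(L^{p,q}_v)}$ for all $f\in\F^{-1}\D_\Sigma$.
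\item[(b)] Let $\D(\mathcal P,L^s,\ell^t_{u'})$, $1\leq s,t\leq\infty$, be any decomposition space in the sense of \cite{FV}, over any open subset of $\R^3$. No isomorphism from $\Co_\psi(L^1)$ onto this space turns the translations into the modulations $e^{-2\pi i\langle x,\cdot\rangle}$.
\end{enumerate}
\end{thm}

\begin{proof}
Both parts rest on one observation. Suppose that $g_\pm\in C(V_\pm)$ and $g_+=\sigma_-g_-$ on $V_+\cap V_-$. Then $g_+$ or $g_-$ has a zero. Otherwise both would have winding number $0$ along the equator of $S^2$, since each extends without zeros over a hemisphere. But $\sigma_-$ has winding number $1$.

(a) Suppose that $\mu$ exists. For $\chi\in C_c^\infty(V_\pm)$ and $j\in J$, put $m=\theta_j\mu\chi\sigma_\pm$. If $p\leq1$, then $\check m\in L^p\cap L^\infty\subset L^1$. If $p=\infty$, apply the assumed estimate to $\wh f=\chi\sigma_\pm\wh\eta$ with $\eta\in\mathcal S(\R^3)$. By Theorem \ref{thm:main}, this gives $\|\check m*\eta\|_\infty\lesssim\|\eta\|_\infty$, so $\check m$ is a finite measure. In both cases $m$ is continuous. Hence $g_\pm=\ol{\mu\sigma_\pm}$ are continuous and unimodular, which contradicts the observation.

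(b) Let $f\in\Co_\psi(L^1)$. By Theorem \ref{thm:main}, the functions $g_\pm=\ol{\sigma_\pm}\wh f$ are continuous on $V_\pm$, and their point values are nonzero bounded functionals of $f$. By the observation, one of these functionals vanishes on $f$, and hence on all its translates. So no $f\in\Co_\psi(L^1)$ has translates with dense span.

The space $\Co_\psi(L^1)$ is separable, so only $s,t<\infty$ needs to be considered. Then the test functions are dense in the decomposition space, and the modulations act isometrically and strongly continuously. Let $(\phi_i)$ be the smooth partition of unity defining the space, and put $b=\sum\varepsilon_i|\phi_i|^2$ with small $\varepsilon_i>0$. Then $b$ is a smooth, strictly positive element of the space. The closed span of its modulates contains $\wh k\,b$ for all $k\in L^1$, and so it contains every test function $\chi=(\chi/b)\,b$. This span is therefore the whole space, and no isomorphism of the stated kind exists.
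\end{proof}

Our second example is $H=\{\operatorname{diag}(a,b,a^\alpha b^\beta)\mid a,b>0\}$ with $\alpha>0$ and $\beta\in\R$. Let
\[
\Oo_1=\{\xi\mid\xi_2\neq0,\ (\xi_1,\xi_3)\neq0\},\qquad C=\{\xi\mid|\xi_2|=1,\ \xi_1^2+\xi_3^2=1\}.
\]
The map $H\times C\to\Oo_1$, $(h,\zeta)\mapsto h^T\zeta$, is a homeomorphism. Indeed, $b=|\xi_2|$, and $a$ is the unique solution of $a^{-2}\xi_1^2+a^{-2\alpha}b^{-2\beta}\xi_3^2=1$. So $\Oo_1$ is a frequency support, and admissible vectors with integrable kernel exist. For $\alpha\beta<0$ their existence is recorded as open in \cite[Section 2.1]{FvV}. The group is described there as not integrably admissible, but $\Oo_1$ shows that it is.

If also $\beta>0$, then by symmetry $\Oo_2=\{\xi\mid\xi_1\neq0,\ (\xi_2,\xi_3)\neq0\}$ is a second frequency support. By Lemma \ref{lem:test}(c), both sets occur as $\Oo_\psi$. By Theorem \ref{thm:class}, the resulting coorbit spaces are inequivalent.

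In particular, the uniqueness of the frequency support asserted in \cite[Section 2.2]{FvVV} fails in general. The argument there uses that the action is proper on the union of two frequency supports. This is not so for $\alpha=\beta=1$: the matrix $\operatorname{diag}(\varepsilon,\varepsilon^{-1},1)$ maps $(1,\varepsilon,1)$ to $(\varepsilon,1,1)$, and both points converge in $\Oo_1\cup\Oo_2$ as $\varepsilon\to0$.

\section{Outlook}

Beyond the assumptions of coorbit theory, Theorem \ref{thm:main} uses only the polynomial growth of $w(x,1)$ in \eqref{eq:control}. This condition is vacuous for weights on $H$. It is automatic if $H$ contains an expansive matrix $h$, because every $x$ can then be written as $h^ny$ with $|y|\leq1$ and $n\lesssim\log(2+|x|)$.

Some growth condition is necessary in general. Take $H=\{\pm\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)\mid a>0,\ b\in\R\}$ and $v(x,h)=e^{|x_2|}$. Let $\psi=\psi_1\otimes\psi_2$ be normalized, with $\wh{\psi_1}\in C_c^\infty(\R\setminus\{0\})$ and $\psi_2\in C_c^\infty(\R)$. Then $W_\psi\psi$ has compact support in $(x_2,\log a)$ and decays rapidly in $(x_1,b)$, so $\Co_\psi(L^1_v)\neq\{0\}$. But no nonzero band-limited function is integrable against $e^{|x_2|}$, so the decomposition space is trivial. We have not treated weights between polynomial and exponential growth. We expect the Beurling--Domar condition to be the threshold, with ultradifferentiable test functions in place of smooth ones.

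\end{document}
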